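# The critical points of the determinant of the Laplacian on hyperbolic tori with one cone point or cusp, and on spheres with four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osgood, Phillips and Sarnak showed that the hexagonal torus has the largest determinant among flat tori of given area. We prove the hyperbolic counterpart for once-punctured tori, for four-punctured spheres, for tori with one cone point, and for spheres with four cone points of equal angle. For every admissible angle, the logarithm of the determinant has exactly two critical points on the moduli space, and both are nondegenerate. The hexagonal torus, respectively the regular tetrahedron, is the unique maximum. The square surface is a saddle point.

## 1 Introduction

The subject of this paper is the determinant of the Laplacian as a function on a moduli space of hyperbolic surfaces. Sarnak proposed to find its extremal surfaces and to use it as a Morse function [Sa90], [Sa97]. Sufficiently symmetric surfaces are critical automatically. The difficulty is to exclude further critical points, since neither the spectrum nor the hyperbolic metric is explicit. We do this for the two moduli spaces of punctured surfaces of complex dimension one, and for their conical versions.

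*Viewpoint.* The hyperbolic metric on a torus is encoded in a Lamé equation with real monodromy. We never compute its accessory parameter. The reality of one trace already fixes the sign of one directional derivative of the determinant. We combine this with an estimate at the end of the moduli space and with the action of the modular group.

### 1.1 The surfaces and their determinants

Let $\tau=a+ib$ with $b>0$, let $\Lambda=\mathbb Z+\tau\mathbb Z$ and $T=\mathbb C/\Lambda$, and fix $0\le\theta<1$. By a classical theorem (see [He62]) there is a unique metric $e^{2\varphi}|dz|^2$ of curvature $-1$ on $T-\{0\}$ which has at $0$ a cone point of angle $2\pi\theta$, or a cusp if $\theta=0$. We call this surface $X_\theta(\tau)$. Its area is $2\pi(1-\theta)$.

The function $\varphi$ is even, so it also defines a metric on the sphere
$$Y_\theta(\tau)=(\mathbb C/2\Lambda)/\{\pm1\}.$$
This metric has four cone points of angle $\pi\theta$, or four cusps. Every hyperbolic sphere with four equal cone angles, or with four cusps, arises in this way.

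For $\theta>0$, $\det\Delta$ denotes the zeta-regularized product of the nonzero eigenvalues of the Friedrichs Laplacian. For $\theta=0$ we use the customary definition $\det\Delta=Z'(1)$, where $Z$ is the Selberg zeta function. Put
$$H_X(\tau)=\log\det\Delta_{X_\theta(\tau)},\qquad H_Y(\tau)=\log\det\Delta_{Y_\theta(\tau)}.$$
Both functions are invariant under $SL(2,\mathbb Z)$ and under $\tau\mapsto-\bar\tau$.

### 1.2 The critical points

Write $\rho=e^{\pi i/3}$.

**Theorem 1.1.** *Let $0\le\theta<1$, and let $H$ be $H_X$ or $H_Y$.*

*(a) The critical points of $H$ are precisely the points of the $SL(2,\mathbb Z)$-orbits of $\rho$ and $i$.*

*(b) The Hessian of $H$ is negative definite at $\rho$ and has signature $(1,1)$ at $i$.*

*(c) $H(\tau)\le H(\rho)$, with equality only on the orbit of $\rho$.*

The surfaces $X_0(\rho)$ and $Y_0(\rho)$ are uniformized by subgroups of the modular group. So the case $\theta=0$ gives the following.

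**Corollary 1.2.** *Among once-punctured hyperbolic tori, $Z'(1)$ is maximal exactly for the modular torus, which belongs to the commutator subgroup of $PSL(2,\mathbb Z)$. Among four-punctured hyperbolic spheres it is maximal exactly for the surface which belongs to $\Gamma(3)$.*

### 1.3 Guide to the proof

Section 2 introduces the Lamé equation and proves two a priori bounds. Section 3 expresses the gradient of $H$ by this equation. Section 4 expands the accessory parameter in terms of one monodromy trace. Section 5 deduces two sign estimates, and section 6 proves theorem 1.1. All numerical constants can be checked by hand.

### 1.4 Related work

The flat case is due to Osgood, Phillips and Sarnak [OPS88]. There the determinant is given by Kronecker's limit formula. Our scheme of one horizontal and one vertical monotonicity statement is modelled on Montgomery's treatment of theta functions [Mo88].

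For the surfaces considered here, the literature known to us gives stationarity only. The closest result is Kalvin's theorem that the hyperbolic Platonic surfaces, the tetrahedron among them, are critical points [Ka23, theorem 4.6]. In genus two there are numerical studies for the hyperbolic metric [SU13] and for the Bergman metric [KKK09]. The determinants of the Bolza surface and the Klein quartic are evaluated in [Ka26].

Two results are essential inputs: the variational formula of Takhtajan and Zograf [TZ91], [TZ19], and Kalvin's Polyakov formula for conical metrics [Ka21]. They are stated in theorem 3.1. The Lamé equation of a punctured torus was studied in [KRV79]. Formula (3.4) is the torus version of Polyakov's relation between the Liouville action and the accessory parameters, which is proved for conical spheres in [TZ03]. The series in section 4 is familiar from classical conformal blocks [Pi14]. What we need are explicit bounds for it.

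### 1.5 Open problems

(I) What are the critical points for spheres with four unequal cone angles? The Lamé equation is then replaced by a Heun equation, and there is less symmetry.

(II) For which $\theta>1$ does theorem 1.1 hold for tori of curvature $+1$? For $\theta=2$ the determinant is computed in [KK19].

## 2 The Lamé equation of a hyperbolic torus

In this section we fix notation and collect what is needed about the metric.

Write $z=x+iy$. Integrals over $T$ are taken with respect to $dx\,dy$. Put
$$q=e^{2\pi i\tau},\qquad k=1-\theta^2,\qquad \kappa=-k/4,$$
$$\Sigma(q)=\sum_{m\ge1}\frac{q^m}{(1-q^m)^2}=q+3q^2+4q^3+7q^4+\dots,\qquad E_2=1-24\,\Sigma(q).$$
The elliptic function $P=\wp+\pi^2E_2/3$ equals $\sum_n\pi^2/\sin^2\pi(z+n\tau)$. Hence, with $q^{1/2}=e^{\pi i\tau}$,
$$P(x+\tfrac\tau2)=-4\pi^2\sum_{m\ne0}V_me^{2\pi imx},\qquad V_m=\frac{|m|\,q^{|m|/2}}{1-q^{|m|}}.\tag{2.1}$$
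We set $V_0=0$. Let $\vartheta_1$ be the odd theta function with zero set $\Lambda$. The function $g=-\log|\vartheta_1(z)/\vartheta_1'(0)|+\pi y^2/b$ is $\Lambda$-periodic, and
$$g=-\log|z|+O(|z|^2),\qquad \Delta g=-2\pi\delta_0+2\pi/b,\qquad 2g_{zz}=P-\pi/b .$$
Here $\Delta=\partial_x^2+\partial_y^2$.

The metric satisfies $\Delta\varphi=e^{2\varphi}$ on $T-\{0\}$. In a suitable holomorphic coordinate $\zeta$ at $0$, its line element has the classical normal form
$$\frac{2\theta|\zeta|^{\theta-1}|d\zeta|}{1-|\zeta|^{2\theta}}\quad(\theta>0),\qquad \frac{|d\zeta|}{|\zeta|\log(1/|\zeta|)}\quad(\theta=0).\tag{2.2}$$
We write $\psi=e^{-\varphi}$ and use the weighted mean
$$\langle F\rangle=\int_TF\psi^2\Big/\int_T\psi^2 .$$
By (2.2), the integral defining $\langle P\rangle$ converges absolutely.

To compare neighbouring tori, choose a smooth function $\chi$ which vanishes near $0$ and satisfies $\chi(y+b)=\chi(y)+1$. For small $\varepsilon\in\mathbb C$, the map
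$$z\mapsto z+\varepsilon\chi(y)\tag{2.3}$$
identifies the tori with parameters $\tau$ and $\tau+\varepsilon$. It is the identity near $0$.

**Lemma 2.1.** *(a) For $\theta>0$ write $\varphi=(1-\theta)g+u$. Locally in $(\theta,\tau)$, and with the identifications (2.3), $u$ is a smooth function of $(\theta,\tau)$ with values in $W^{2,p}(T)$ for some $p>1$.*

*(b) $\varphi$ is decreasing in $\theta$. As $\theta\to0$ it converges in $C^\infty_{loc}(T-\{0\})$ to the solution for $\theta=0$.*

*(c) As $\theta\to1$, both $e^{2\varphi}$ and $\nabla\varphi$ tend to $0$ locally uniformly on $T-\{0\}$.*

**Proof:** (a) The function $u$ is bounded and solves
$$\Delta u=e^{2(1-\theta)g}e^{2u}-2\pi(1-\theta)/b.$$
For $1<p<1/(1-\theta)$, the weight $e^{2(1-\theta)g}$ depends smoothly on the parameters in $L^p$. The linearization $\Delta-2e^{2\varphi}:W^{2,p}\to L^p$ is injective and Fredholm of index $0$. So the implicit function theorem applies.

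(b) For $\theta<\theta'$ the difference $\varphi_\theta-\varphi_{\theta'}$ tends to $+\infty$ at $0$. By the maximum principle it is nonnegative. The increasing limit for $\theta\to0$ is therefore a solution which lies below $\varphi_0$. Both have area $2\pi$, so they coincide. Elliptic regularity gives smooth convergence.

(c) The function $e^{2\varphi}$ is subharmonic away from $0$, and its integral tends to $0$. This gives the first claim. Moreover, $\nabla\varphi$ is the convolution of $-\nabla g/2\pi$ with the measure $e^{2\varphi}-2\pi(1-\theta)\delta_0$, whose total variation tends to $0$. Together with the first claim this gives the second. $\square$

Let $f$ be a developing map with values in the upper half plane, so that $e^\varphi=|f'|/\operatorname{Im}f$. In terms of the Schwarzian derivative, define
$$Q=-\tfrac12\{f,z\}=\varphi_z^2-\varphi_{zz}.$$
The equation $w''=Qw$ has the solutions $(f')^{-1/2}$ and $f\,(f')^{-1/2}$, so its monodromy lies in $SL(2,\mathbb R)$. Let $M$ be its monodromy along the loop $\tau/2+[0,1]$.

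**Lemma 2.2.** *(a) $Q=\kappa P+B$ with a constant $B$. For every $y\in(0,b)$,*
$$4B=\int_0^1\big(\varphi_x^2-\varphi_y^2+e^{2\varphi}-2i\varphi_x\varphi_y\big)\,dx.\tag{2.4}$$

*(b) $\operatorname{tr}M=2\cosh(\ell/2)$ for some $\ell>0$. The numbers $B$ and $\ell$ are continuous in $\theta\in[0,1)$, smooth for $\theta>0$, and tend to $0$ as $\theta\to1$.*

*(c) For $\theta>0$ we have $\partial_\kappa B=-\langle P\rangle$. The mean $\langle P\rangle$ is continuous at $\theta=0$.*

**Proof:** (a) By (2.2), $Q$ is an even elliptic function with principal part $\kappa/z^2$. The mean of $P$ along a horizontal line in the strip $0<y<b$ is $0$. The mean of $4\varphi_{zz}$ equals that of $-\varphi_{yy}$, hence that of $-e^{2\varphi}$. This gives (2.4).

(b) The exponents at $0$ are $(1\pm\theta)/2$. So the commutator of $M$ with a second generator $M'$ has trace $-2\cos\pi\theta<2$.

If $M$ were the rotation by an angle $\alpha$, this trace would be $2+(\|M'\|_{HS}^2-2)\sin^2\alpha\ge2$. If $\pm M$ were unipotent and upper triangular, it would be $2+(M_{12}M'_{21})^2\ge2$. Up to conjugation these are all non-hyperbolic cases. Hence $|\operatorname{tr}M|>2$.

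By lemma 2.1 and (2.4), $B$ is continuous, smooth for $\theta>0$, and tends to $0$ as $\theta\to1$. In this limit $Q\to0$ on the loop, so $\operatorname{tr}M\to2$. Therefore $\operatorname{tr}M>2$ for all $\theta$, and the claims on $\ell$ follow.

(c) Put $\dot\varphi=\partial_\kappa\varphi=-\frac2\theta g+\partial_\kappa u$. Then
$$(P+\partial_\kappa B)\,\psi^2=(2\varphi_z\dot\varphi_z-\dot\varphi_{zz})\,\psi^2=-\partial_z(\psi^2\dot\varphi_z).$$
Integrate this against a cutoff function which rises from $0$ to $1$ on $\varepsilon<|z|<2\varepsilon$. Since $\nabla\partial_\kappa u\in L^2$, the right hand side contributes $O(\varepsilon^{2-2\theta})$. So $\langle P+\partial_\kappa B\rangle=0$.

Continuity at $\theta=0$ follows by dominated convergence, as $\psi_\theta\le\psi_{1/2}$ for $\theta\le\frac12$. $\square$

The next lemma compares the metric with one which depends only on $y$.

**Lemma 2.3.** *Let $L\in(0,\pi/b)$ be the solution of $L\tan(Lb/2)=\pi(1-\theta)$. Then*

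*(a) $\ell\le L$, and in particular $\ell^2\le2\pi/b$;*

*(b) $\displaystyle|\langle Q\rangle|\le\frac{L^2}{4}\Big(1+\frac{\sin Lb}{Lb}\Big)^{-1}.$*

**Proof:** (a) On the strip $0<y<b$ choose $f$ with $f(z+1)=e^{\ell}f(z)$. Write $\log f=\sigma+i\alpha$ with $0<\alpha<\pi$. The metric is $(d\sigma^2+d\alpha^2)/\sin^2\alpha$, and its area form is $d(\cot\alpha\,d\sigma)$.

Put $I(y)=-\int_0^1\sigma_x\cot\alpha\,dx$. Stokes' theorem, the Cauchy–Schwarz inequality and the triangle inequality in $\mathbb R^2$ give
$$I'=\int_0^1e^{2\varphi}dx\ \ge\ \Big(\int_0^1|\sigma_x|\sqrt{1+\cot^2\alpha}\,dx\Big)^2\ \ge\ \ell^2+I^2 .$$
The function $I$ runs through an interval of length $2\pi(1-\theta)$. Hence
$$b\le\int\frac{dI}{\ell^2+I^2}\le\frac2\ell\arctan\frac{\pi(1-\theta)}{\ell}.$$
The right hand side decreases in $\ell$, equals $b$ for $\ell=L$, and is at most $2\pi/\ell^2$.

(b) We have $\psi_{zz}=Q\psi$ and $\psi\Delta\psi=|\nabla\psi|^2-1$. By (2.2), integration by parts produces no boundary terms at $0$. Therefore $\int_TQ\psi^2=-\int_T\psi_z^2$ and $\int_T|\nabla\psi|^2=b/2$. It follows that
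$$\Big|\int_TQ\psi^2\Big|\le b/8.\tag{2.5}$$

The mean $\phi(y)=\int_0^1\varphi\,dx$ satisfies $\phi''=\int_0^1e^{2\varphi}dx\ge e^{2\phi}$ and $\phi(b-y)=\phi(y)$. The value of the area then gives $-\phi'(0)=\phi'(b)=\pi(1-\theta)$.

The function $\phi_1=\log\big(L/\cos L(y-\frac b2)\big)$ solves $\phi_1''=e^{2\phi_1}$ and has the same derivatives at $0$ and $b$. Multiply $(\phi-\phi_1)''\ge e^{2\phi}-e^{2\phi_1}$ by $(\phi-\phi_1)_+$ and integrate. This gives $\phi\le\phi_1$. By Jensen's inequality,
$$\int_T\psi^2\ge\int_0^be^{-2\phi_1}dy=\frac b{2L^2}\Big(1+\frac{\sin Lb}{Lb}\Big).$$
Together with (2.5) this proves (b). $\square$

## 3 The gradient of the determinant

Cusps and cone points need different inputs, but they lead to the same formula. We first state the two results which we use.

**Theorem 3.1.** *(a) [TZ91], [TZ19, theorem 1] Consider a hyperbolic surface of finite area with cusps, and let $f$ be the coordinate on the upper half plane. Let $\mathcal G$ be the constant term at the eigenvalue $0$ in the Laurent expansion of the resolvent kernel of $-(\operatorname{Im}f)^2\partial_f\partial_{\bar f}$. Then $Z'(1)$ is smooth on Teichmüller space, and for every harmonic Beltrami differential $\mu$,*
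$$\partial_\mu\log Z'(1)=\int R\,\mu\;d^2f,\qquad R=-\Big(\partial_{f_1}\partial_{f_2}\mathcal G(f_1,f_2)+\frac1{\pi(f_1-f_2)^2}\Big)\Big|_{f_1=f_2}.$$
*Here $d^2f$ is the Euclidean area element.*

*(b) [Ka21, corollary 1.3] On a closed Riemann surface let $m_0$ be a flat metric and $m=e^{2\varphi}m_0$ a metric of curvature $-1$, both possibly with cone points. In local coordinates at these points write $m_0=|\zeta|^{2\alpha_j}e^{2f_j}|d\zeta|^2$ and $m=|\zeta|^{2\beta_j}e^{2h_j}|d\zeta|^2$. Then*
$$\log\frac{\det\Delta_m/\operatorname{Area}(m)}{\det\Delta_{m_0}/\operatorname{Area}(m_0)}=\frac1{12\pi}\int\varphi\,dA_m+\frac16\sum_j\Big[\beta_j\Big(\frac{h_j(0)}{\beta_j+1}-f_j(0)\Big)-\alpha_j\Big(\frac{f_j(0)}{\alpha_j+1}-h_j(0)\Big)\Big]+C,$$
*where $C$ depends only on the $\alpha_j$ and $\beta_j$.*

The two families are treated together by means of the following table.

| | $E$ | $\kappa'$ | $c$ |
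|---|---|---|---|
| $H_X$ | $E_2-\frac{3}{\pi b}$ | $\kappa$ | $\pi/6$ |
| $H_Y$ | $\frac14E_2$ | $\kappa-\frac34$ | $\pi/3$ |

**Proposition 3.2.** *For $0\le\theta<1$ the function $H$ is smooth, and $\partial_\tau H=icG$ with*
$$G=E+\pi^{-2}\big(B+\kappa'\langle P\rangle\big).\tag{3.1}$$
*Thus $\partial_aH=-2c\operatorname{Im}G$ and $\partial_bH=-2c\operatorname{Re}G$.*

**Proof: 1st case: $\theta=0$.** On both surfaces the integrable holomorphic quadratic differentials are the multiples of $dz^2$. The vector $\partial_\tau$ is represented by the constant Beltrami coefficient $i/2b$. Its harmonic representative is therefore
$$\mu=\frac i2\,\psi^2\Big/\int_T\psi^2 .$$

The growing term of $\mathcal G(\cdot,z')$ in a cusp does not depend on $z'$. So $\mathcal G(\cdot,z')-\mathcal G(\cdot,z'')$ is harmonic away from $z',z''$ and bounded in the cusps. Consequently $\partial\partial'\mathcal G$ can be computed from a Green function of the compactified surface.

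For $X$ we use the Green function $\frac2\pi g(z-z')$, and obtain $\partial\partial'\mathcal G=-\frac1\pi\big(P(z-z')-\frac\pi b\big)$. Recall that
$$\frac{f'(z)f'(z')}{(f(z)-f(z'))^2}=\frac1{(z-z')^2}+\frac16\{f,z\}+O(z-z').$$
In the coordinate $z$ this gives $R=(\pi^2E+Q)/3\pi$.

For $Y$, the function $w=\wp(z/2)$ is a global coordinate, and $\partial\partial'\mathcal G=-\frac1\pi\,dw\,dw'/(w-w')^2$. Since $\{w,z\}=-\frac32\wp(z)$, we get
$$R=\frac{\{w,z\}-\{f,z\}}{6\pi}=\frac1{3\pi}\Big(\pi^2E+Q-\frac34P\Big).$$
An integral over $Y$ is twice the integral over $T$. In both cases theorem 3.1 (a) yields (3.1).

**2nd case: $\theta>0$.** Define the Liouville action
$$S=\lim_{\varepsilon\to0}\Big[\int_{|z|>\varepsilon}\big(|\nabla\varphi|^2+e^{2\varphi}\big)+2\pi(1-\theta)^2\log\varepsilon\Big]-4\pi(1-\theta)\,u(0).$$
This expression makes sense for any $\varphi=(1-\theta)g+u$ with $u\in W^{2,p}$. Let a bar denote the unweighted mean over $T$. Green's formula turns the expression into
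$$\int_T\big(|\nabla u|^2+e^{2(1-\theta)g+2u}\big)-4\pi(1-\theta)\bar u-2\pi(1-\theta)^2\bar g .$$
The hyperbolic metric is a critical point of this functional. So by lemma 2.1 (a), derivatives of $S$ with respect to the parameters may be computed with the function held fixed.

From the equation for $u$ we have $\int_Tge^{2\varphi}=-2\pi u(0)+2\pi\bar u+2\pi(1-\theta)\bar g$. Differentiating the second expression in $\theta$ now gives $\partial_\theta S=4\pi u(0)$, that is,
$$\partial_\kappa S=8\pi u(0)/\theta.\tag{3.2}$$
Integration by parts in the first expression gives
$$\int_T\varphi e^{2\varphi}=-S-2\pi(1-\theta)u(0)+2\pi(1-\theta).\tag{3.3}$$
Under the deformation (2.3) with $\varepsilon=\varepsilon_1+i\varepsilon_2$, the density in the first expression changes to first order by
$$\chi'(y)\big[\varepsilon_2(\varphi_x^2-\varphi_y^2+e^{2\varphi})-2\varepsilon_1\varphi_x\varphi_y\big].$$
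By (2.4), $\partial_aS=4\operatorname{Im}B$ and $\partial_bS=4\operatorname{Re}B$. Thus
$$\partial_\tau S=-2iB.\tag{3.4}$$

We apply theorem 3.1 (b) with $m_0=|dz|^2$. Let $\eta$ be Dedekind's function. The flat torus $T$ has area $b$, and its determinant is a constant multiple of $b^2|\eta|^4$ [OPS88]. For $X$ we have $\alpha_1=0$, $f_1=0$, $\beta_1=\theta-1$ and $h_1(0)=u(0)$.

The flat metric on $Y$ has area $2b$. Its eigenfunctions are the even eigenfunctions on $\mathbb C/2\Lambda$, so the multiplicities of the nonzero eigenvalues are halved. Its determinant is therefore a constant multiple of $b|\eta|^2$. At each of the four cone points, in the coordinate $\zeta=(z-z_j)^2$,
$$\alpha_j=-\tfrac12,\qquad\beta_j=\tfrac\theta2-1,\qquad f_j(0)=-\log2,\qquad h_j(0)=u(0)-\log2 .$$
With (3.3) and (3.2) we obtain, up to terms which depend only on $\theta$,
$$H_X=\log(b|\eta|^4)-\frac S{12\pi}+\frac{\theta^2-1}{6\theta}u(0)=\log(b|\eta|^4)-\frac{S-\kappa'\partial_\kappa S}{12\pi},$$
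$$H_Y=\log|\eta|^2-\frac S{6\pi}+\frac{\theta^2-4}{3\theta}u(0)=\log|\eta|^2-\frac{S-\kappa'\partial_\kappa S}{6\pi}.$$
Now differentiate in $\tau$, using $\partial_\tau\log\eta=\pi iE_2/12$, formula (3.4) and lemma 2.2 (c). $\square$

## 4 The accessory parameter as a function of the monodromy

On the line $\tau/2+\mathbb R$ the Lamé equation is a Hill equation with small Fourier coefficients. In this section we solve it for $B$, with explicit bounds.

Fix $r=0.09$. For a power series $h=\sum h_jq^j$ put $\|h\|=\sum|h_j|r^j$. We have
$$\|\Sigma\|=0.1177\ldots<0.118,\qquad\|\Sigma-q\|<0.028.\tag{4.1}$$

**Lemma 4.1.** *For $t\ge0$, $\kappa=-k/4\in[-\frac14,0]$ and $|q|\le r$ there is a convergent series $\Phi=\sum_{n\ge2}\kappa^n\Phi_n(t,q)$ with the following properties.*

*(a) Each $\Phi_n$ is a power series in $q$ with real coefficients. For $n\ge3$ it is divisible by $q^2$, and*
$$\Phi_2=8\sum_{m\ge1}\frac{m^2}{m^2+t}\,\frac{q^m}{(1-q^m)^2}.$$

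*(b) $\Phi$ is continuously differentiable in $(t,\kappa)$, and*
$$\|\Phi\|\le0.073\,k^2,\qquad\sum_{n\ge3}n|\kappa|^{n-1}\|\Phi_n\|\le0.14\,k^2,\qquad\sum_{n\ge3}|\kappa|^n\|\partial_t\Phi_n\|\le0.044\,k^2 .$$

*(c) Let $B\in\mathbb C$ satisfy $|B/\pi^2-t|\le1$. If $w''=(\kappa P+B)w$ has on $\tau/2+\mathbb R$ a solution $w\ne0$ with $w(z+1)=e^{\pi\sqrt t}w(z)$, then $B/\pi^2=t+\Phi$.*

**Proof: 1st step: a fixed point equation.** Each $V_m$ is a power series in $q^{1/2}$ with nonnegative coefficients. Its value $\widehat V_m$ at $q^{1/2}=0.3$ satisfies
$$\widehat V_1<0.330,\qquad\widehat V_2<0.182,\qquad\widehat V_3<0.082,\qquad\sum_{m\ge4}\widehat V_m<0.052.\tag{4.2}$$
In the situation of (c), write $t=\nu^2$, $B=\pi^2(t+4\varepsilon)$ and $w(x+\frac\tau2)=\sum c_ne^{(\pi\nu+2\pi in)x}$. Then $|\varepsilon|\le\frac14$. By (2.1) the differential equation becomes
$$(d_n+\varepsilon)c_n=\kappa\sum_jV_{n-j}c_j,\qquad d_n=n^2-in\nu .$$
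On $\ell^2(\mathbb Z-\{0\})$ let $D=\operatorname{diag}(d_n)$, $V=(V_{n-j})$ and $v=(V_n)$. By (4.2), $\kappa V$ has operator norm below $\frac13$, and $\|v\|_2^2<\frac12$. So $D+\varepsilon-\kappa V$ has an inverse of norm below $\frac52$. Hence $c_0\ne0$, and the equation for $n=0$ reads
$$\varepsilon=\kappa^2\,v^{T}(D+\varepsilon-\kappa V)^{-1}v.\tag{4.3}$$
On the disc $|\varepsilon|\le\frac14$ the derivative of the right hand side is less than $\frac15$ in modulus. So (4.3) has at most one solution there.

**2nd step: the series.** Expand the inverse in (4.3) as a Neumann series about $D^{-1}$ and solve recursively, $\varepsilon=\sum_{n\ge2}\kappa^n\varepsilon_n$. Put $\Phi_n=4\varepsilon_n$. Each $\varepsilon_n$ is a finite signed sum of products of expressions
$$v^TD^{-1}C_1D^{-1}\cdots C_jD^{-1}v,\qquad C_i\in\{V,1\}.\tag{4.4}$$
By induction, $\varepsilon_n$ is thus a sum of monomials
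$$\pm\frac{V_{m_1}\cdots V_{m_n}}{d_{j_1}\cdots d_{j_{n-1}}},\qquad m_1+\dots+m_n=0,\tag{4.5}$$
in which all indices are nonzero.

The number $\sum|m_i|$ is even, and it is at least $4$ if $n\ge3$. Changing the signs of all indices shows that $\varepsilon_n$ is even in $\nu$. Complex conjugation of its Taylor coefficients also amounts to $\nu\mapsto-\nu$, so these coefficients are real. Finally $\varepsilon_2=\sum_{m\ne0}V_m^2/d_m$. This gives (a), once convergence is established.

**3rd step: a majorant.** In (4.5) replace $V_m$ by $\widehat V_m$, $d_j$ by $j^2$, and all signs by $+$. The resulting sum $\widehat\varepsilon_n$ bounds $\|\varepsilon_n\|$.

We have $|\partial_\nu^sd_j^{-1}|\le s!/j^2$. So two derivatives in $\nu$ multiply the bound for a monomial by at most $n(n-1)$. An even function $h(\nu)$ satisfies $|\partial_th|\le\frac12\sup|\partial_\nu^2h|$. Hence
$$\|\partial_t\varepsilon_n\|\le\tbinom n2\widehat\varepsilon_n .$$

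Next, $\sum_{m\neq0}\widehat V_m^2/m^2=2\Sigma(r)<\frac14$. The symmetric matrix $(\widehat V_{n-j}/|nj|)$ has operator norm at most $\frac12$, because by (4.2) its row sums are at most
$$\tfrac12\cdot0.330+\tfrac43\cdot0.182+\tfrac34\cdot0.082+\tfrac8{15}\cdot0.052<\tfrac12\qquad\text{for }|n|=1,$$
$$\tfrac12\cdot\tfrac43\cdot0.646<\tfrac12\qquad\text{for }|n|\ge2.$$
So the majorant of (4.4) is at most $\frac14\cdot2^{-N}$, where $N$ is the number of factors $V$. It follows that $\sum|\kappa|^n\widehat\varepsilon_n$ is majorized term by term by the power series $W(s)$, $s=|\kappa|/2=k/8$, which is defined by
$$W=\frac{s^2}{1-s-W},\qquad\text{that is,}\qquad W=\tfrac12\Big(1-s-\sqrt{(1-s)^2-4s^2}\Big).$$
This series has nonnegative coefficients and converges for $s<\frac13$. At $s=\frac18$,
$$W=\frac{7-\sqrt{45}}{16}<0.01825,\qquad W'=\frac{2s+W}{\sqrt{45}/8}<0.32,\qquad W''=\frac{2+2W'+2W'^2}{\sqrt{45}/8}<3.4 .$$
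The three quantities in (b) are at most $4W$, $2(W'-2s)$ and $2s^2(W''-2)$. Each of these is a series with nonnegative coefficients which is divisible by $s^2$. So it is at most $k^2$ times its value at $s=\frac18$. This proves (b).

By absolute convergence, $\Phi/4$ solves (4.3). It lies in the disc $|\varepsilon|\le\frac14$, so the 1st step proves (c). $\square$

We return to the hyperbolic metric. From now on assume $b\ge0.4$, and put
$$t=(\ell/2\pi)^2 .$$
Then $|q|<r$. By lemma 2.3 (a), $t\le1/(2\pi b)<0.4$. Define
$$K=1+\partial_t\Phi,\qquad N=E+t+\Phi-\kappa'\partial_\kappa\Phi,$$
where the derivatives are partial derivatives of $\Phi(t,\kappa,q)$. Lemma 4.1 and (4.1) give
$$|K-1|\le\tfrac12\cdot0.118+0.044=0.103.\tag{4.6}$$

**Proposition 4.2.** *Let $b\ge0.4$ and $0\le\theta<1$. Then $B=\pi^2(t+\Phi)$, and $G-N$ is a real multiple of $K$. In particular,*
$$\operatorname{Im}(G\overline K)=\operatorname{Im}(N\overline K).$$

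**Proof:** By lemma 2.2 (b), $M$ has the eigenvalue $e^{\pi\sqrt t}$, and $|B/\pi^2-t|$ is a continuous function of $\theta$ which tends to $0$ as $\theta\to1$. By lemma 4.1 (b) and (c), this function takes no value in $(0.073,1]$. So it is always less than $1$, and $B=\pi^2(t+\Phi)$.

For $\theta>0$, differentiate this identity in $\kappa$ with $\tau$ fixed. By lemma 2.2 (c),
$$-\pi^{-2}\langle P\rangle=\partial_\kappa\Phi+K\,\frac{dt}{d\kappa}.$$
Since $t$ is real, the quotient $(\pi^{-2}\langle P\rangle+\partial_\kappa\Phi)/K$ is real. By continuity and (4.6), it is real for $\theta=0$ as well. By (3.1), $G-N$ is $\kappa'K$ times this quotient. $\square$

**Remark 4.3.** Passing to $\operatorname{Im}(G\overline K)$ removes the unknown quantity $dt/d\kappa$. This choice of direction is suggested by the Fenchel–Nielsen twist along the horizontal loop [Wo82]. The proof does not use that interpretation.

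## 5 Two sign estimates

The first estimate concerns the region $\Omega=\Omega_1\cup\Omega_2$, where
$$\Omega_1=\{0<a<\tfrac12,\ b\ge0.47\},\qquad\Omega_2=\{0.2\le a\le0.34,\ b\ge0.4\}.$$
Note that $\operatorname{Im}q>0$ on $\Omega$.

**Proposition 5.1.** *On $\Omega$ we have $\operatorname{Im}(G\overline K)\le-\frac12\operatorname{Im}q$ and $|\operatorname{Im}K|\le2\operatorname{Im}q$.*

**Proof:** We first show that on $\Omega$
$$|\operatorname{Im}q^j|\le1.2\,r^{j-1}\operatorname{Im}q\qquad(j\ge2).$$
On $\Omega_1$ this follows from $|\operatorname{Im}q^j|\le j|q|^{j-1}\operatorname{Im}q$, since $|q|<0.6\,r$ and $j\cdot0.6^{j-1}\le1.2$. On $\Omega_2$ it follows from $|q|<r$ and $\sin2\pi a>\frac56$. Hence every real power series $h$ which is divisible by $q^2$ satisfies
$$|\operatorname{Im}h(q)|\le\tfrac{40}3\,\|h\|\operatorname{Im}q.\tag{5.1}$$

Write $E=E_0-\beta\,\Sigma(q)$ with real $E_0$, and put $\gamma=-8\kappa(\kappa-2\kappa')$. Explicitly,
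$$(E_0,\beta,\gamma)=\Big(1-\frac3{\pi b},\,24,\,\frac{k^2}2\Big)\ \text{ for }X,\qquad(E_0,\beta,\gamma)=\Big(\frac14,\,6,\,3k+\frac{k^2}2\Big)\ \text{ for }Y.$$
We have $\Phi-\kappa'\partial_\kappa\Phi=\sum_n(\kappa-n\kappa')\kappa^{n-1}\Phi_n$, and $|\kappa-n\kappa'|\le n$ in both cases. So lemma 4.1 and (4.1) give
$$N=E_0+t-\Big(\beta+\frac\gamma{1+t}\Big)q+N^*,\qquad K=1-\frac{k^2}{2(1+t)^2}\,q+K^* .$$
Here $N^*$ and $K^*$ are real power series which are divisible by $q^2$, with
$$\|N^*\|\le0.028(\beta+\gamma)+0.14\,k^2,\qquad\|K^*\|\le0.058\,k^2 .$$
The bound on $\operatorname{Im}K$ follows from (5.1).

Put $\lambda=\operatorname{Re}N/\operatorname{Re}K$. Then $\operatorname{Im}(N\overline K)=\operatorname{Re}K\cdot\operatorname{Im}(N-\lambda K)$. By (4.6) we have $\operatorname{Re}K\ge0.897$, and therefore
$$|\lambda|\le\big(|E_0|+0.4+0.118(\beta+\gamma)+0.14\big)/0.897 .$$
By (5.1), the quotient $J=-\operatorname{Im}(N-\lambda K)/\operatorname{Im}q$ satisfies
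$$J\ge\beta+\frac{\gamma-|\lambda|k^2/2}{1+t}-\frac{40}3\Big(0.028(\beta+\gamma)+0.14\,k^2+0.058\,|\lambda|k^2\Big).$$

**1st case: $X$.** Here $|E_0|<1.39$ and $\gamma\le\frac12$, so $|\lambda|\le5.4$. This gives
$$J\ge24-2.7-\tfrac{40}3\cdot1.14>6 .$$

**2nd case: $Y$.** Here $\gamma\le3.5$, so $|\lambda|\le1.911/0.897<2.14$. With $t<0.4$ this gives
$$J\ge6+\frac{3k-0.57k^2}{1.4}-\big(2.24+1.12\,k+3.71\,k^2\big)\ge3.76+1.02\,k-4.12\,k^2 .$$
The right hand side is concave in $k$, so it is at least $0.66$ on $[0,1]$.

In both cases $\operatorname{Re}K\cdot J\ge0.897\cdot0.66>\frac12$. Proposition 4.2 completes the proof. $\square$

The second estimate concerns the end of the moduli space.

**Proposition 5.2.** *For $b\ge2$ we have $\operatorname{Re}G\ge\frac1{200}$.*

**Proof:** Here $|q|<4\cdot10^{-6}$. Hence $|E_2-1|<2\cdot10^{-4}$ and $|\Phi|\le\|\Phi\|\,|q|/r\le4\cdot10^{-6}k^2$.

For $X$ we have $G=E+\pi^{-2}\langle Q\rangle$. Lemma 2.3 (b) gives $|\langle Q\rangle|\le L^2/4\le\pi^2/16$. So $\operatorname{Re}G\ge0.999-\frac3{2\pi}-\frac1{16}>0.4$.

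For $Y$, insert $\kappa\langle P\rangle=\langle Q\rangle-B$ into (3.1). This gives
$$\pi^2G=\frac{\pi^2}4E_2+\Big(1+\frac3k\Big)\langle Q\rangle-\frac3kB .$$
Since $B=\ell^2/4+\pi^2\Phi$, lemma 2.3 yields
$$\pi^2\operatorname{Re}G\ge2.466-U,\qquad U=\Big(1+\frac3k\Big)\frac{L^2}4\Big(1+\frac{\sin Lb}{Lb}\Big)^{-1}+\frac{3L^2}{4k}.$$
Put $\delta=1-\theta$ and $\xi=Lb/2$, so that $\xi\tan\xi=\pi\delta b/2$. For fixed $\theta$, the number $\xi$ increases with $b$. Moreover,
$$L=\pi\delta\cot\xi,\qquad L^2\Big(1+\frac{\sin2\xi}{2\xi}\Big)^{-1}=\frac{\pi^2\delta^2}{\tan^2\xi+\sin^2\xi\cdot\tan\xi/\xi}.$$
Both expressions decrease in $\xi$. So it suffices to bound $U$ for $b=2$.

Then $L=\xi$ and $\xi\tan\xi=\pi\delta\le\pi$. Hence $\xi<1.21$ and $\sin2\xi/2\xi>\frac14$. From $\xi^2=\pi\delta\,\xi\cot\xi$ and $\xi\cot\xi\le1-\xi^2/3$ we get
$$\xi^2\le\frac{\pi\delta}{1+\pi\delta/3}\le\pi\delta\Big(1-\frac\delta2\Big)=\frac{\pi k}2 .$$
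Therefore
$$U\le\frac{\xi^2}5+\frac{27}{20}\cdot\frac{\xi^2}k\le\frac{1.21^2}5+\frac{27\pi}{40}<2.414 .$$
So $\pi^2\operatorname{Re}G>0.052$, which proves the claim. $\square$

## 6 The critical points on the moduli space

Proposition 5.1 says nothing on the lines $a=0$ and $a=\frac12$. But $\Omega$ reaches far below the usual fundamental domain. The modular group therefore moves the remaining segments of these lines into $\Omega$.

**Proof of theorem 1.1:** (a) The points $\rho$ and $i$ are fixed by nontrivial rotations in the modular group, so they are critical. Conversely, let $\tau$ be critical, so that $G(\tau)=0$. By the symmetries of $H$ we may assume $0\le a\le\frac12$ and $|\tau|\ge1$.

Proposition 5.1 shows that $\Omega$ contains no critical point. Hence $a\in\{0,\frac12\}$. Proposition 5.2 shows that $b<2$. The point $\tau'=1/(1-\tau)=a'+ib'$ is critical as well. There are three cases to exclude.

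**1st case: $\tau=\frac12+ib$ with $\frac{\sqrt3}2<b<2$.** Then $\tau'=(\frac12+ib)/(\frac14+b^2)$. So $0<a'<\frac12$ and $b'>\frac8{17}>0.47$. Thus $\tau'\in\Omega_1$.

**2nd case: $\tau=ib$ with $1<b\le1.4$.** Then $\tau'=(1+ib)/(1+b^2)$. So $0<a'<\frac12$ and $b'\ge\frac{1.4}{2.96}>0.47$. Thus $\tau'\in\Omega_1$.

**3rd case: $\tau=ib$ with $1.4<b<2$.** The same formula gives $0.2<a'<0.34$ and $b'>0.4$. Thus $\tau'\in\Omega_2$.

Each case contradicts proposition 5.1. Only $\rho$ and $i$ remain.

(b) Let $a_0+ib_0$ be a critical point with $a_0\in\{0,\frac12\}$ and $b_0\ge0.47$. Let $\tau=a+ib_0$ approach it from inside $\Omega_1$, and put $d=|a-a_0|$.

Then $G=O(d)$, and $\operatorname{Im}q$ is comparable to $d$. By proposition 5.1, $\operatorname{Im}K=O(d)$ and
$$\operatorname{Re}K\cdot\operatorname{Im}G=\operatorname{Im}(G\overline K)+O(d^2)\le-\tfrac12\operatorname{Im}q+O(d^2).$$
By (4.6) and proposition 3.2, $\partial_aH\ge c_0d$ for small $d$, with some $c_0>0$. Hence at the critical point
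$$\partial_a^2H>0\ \text{ if }a_0=0,\qquad\partial_a^2H<0\ \text{ if }a_0=\tfrac12 .$$

At $\rho$ the Hessian is invariant under a rotation of order $3$, so it is a multiple of the identity. Since $a_0=\frac12$, it is negative definite.

At $i$ the Hessian takes a positive value. At the equivalent point $\frac12(1+i)$ it takes a negative value. So it has signature $(1,1)$.

(c) By propositions 5.2 and 3.2, $\partial_bH\le-c/100$ for $b\ge2$. So $H\to-\infty$ at the end of the moduli space, and $H$ attains its supremum. Any point where it does so is critical and is not a saddle point. By (a) and (b) it lies in the orbit of $\rho$. $\square$
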